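\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\e}{\varepsilon}
\newcommand{\Gto}{\overset{\Gamma}{\to}}

\begin{document}

\title{$\Gamma$-convergence of graph Ginzburg-Landau functionals\\ with degenerate random weights, at all scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract.}
We find the $\Gamma$-limit of the graph Ginzburg-Landau functional on a periodic grid with $N^d$ nodes, $d\ge2$, and random edge weights, when $N\to\infty$ and the interface width $\e\to0$ at any relative speed. The weights have a finite range of dependence and their law may vary with $N$. They need neither moments nor a lower bound, and edges or nodes may be missing as long as the graph is supercritical. The limit is a deterministic anisotropic total variation. It is the one given by the effective conductivity of the graph if and only if $N\e\to\infty$; no rate is needed. At the other extreme we find the exact range in which the functional has the same limit as the graph cut. We prove compactness in all regimes, and show that the results survive the deletion of any $o(N^{d-1})$ edges.

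\smallskip
{\bf AMS Subject Classifications:} 49J45, 35R02, 60K35
\end{quote}

\section{Introduction}

\subsection{Two scalings on a grid}

Let $W$ be a double well potential with wells at $0$ and $1$. On a periodic grid with $N^d$ nodes and edge weights $\omega_{xy}\ge0$ consider
\begin{align}
h_{N,\e}(u)&:=N^{1-d}\sum_{\{x,y\}}\omega_{xy}(u_x-u_y)^2+\e^{-1}\sum_xW(u_x),\label{eq:h}\\
k_{N,\e}(u)&:=\e N^{2-d}\sum_{\{x,y\}}\omega_{xy}(u_x-u_y)^2+\e^{-1}N^{-d}\sum_xW(u_x).\label{eq:k}
\end{align}
Van Gennip and Bertozzi \cite{vGB} studied these functionals for unit weights between nearest neighbors. Their simultaneous limit theorems, for $d=2$ and $\e=N^{-\alpha}$, are as follows. If $\alpha$ exceeds the growth exponent of $W$ at its wells, then $h_{N,\e}$ $\Gamma$-converges to $\int|\partial_1u|+|\partial_2u|$. If $0<\alpha<2/(q+3)$, where $q$ is the growth exponent of $W'$ at infinity, then $k_{N,\e}$ $\Gamma$-converges to $\sigma(W)\int|\nabla u|$, with $\sigma(W):=2\int_0^1\sqrt W$. They ask for the true range of $\alpha$, for extensions to other graphs such as triangulations, and about the effect of noisy weights and deleted nodes.

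\subsection{Earlier work}

For unit weights the range was settled by Braides and Yip \cite{BY}. They found three regimes, according to whether the interface is much wider than, comparable to, or much thinner than the mesh. Limits on graphs with diverging degree have also been studied, for point clouds \cite{TT} and graphons \cite{ZSDP}.

For random weights on graphs of bounded degree, the results we know of concern binary functions. They include the homogenization of spin systems \cite{BP13,ACR} and of dilute planar spin systems \cite{BP12}. Rossignol and Th\'eret \cite{RT} proved that the flow constant of independent weights exists without moment conditions and depends continuously on their law.

Diffuse interfaces in heterogeneous media have been studied in the continuum, with uniformly elliptic coefficients. See \cite{ABC} for periodic media and \cite{Morfe} for random media that vary on the scale of the interface. The closest work to ours is by Morfe and Wagner \cite{MW}, who consider random media that vary on a much finer scale. They obtain the perimeter of the homogenized functional if the ratio of the two scales vanishes \emph{fast enough} in terms of $\e$. They also show that, without such a rate, the interface may find atypical regions of the medium and the limit may be smaller.

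\subsection{Random weights at all scalings}

We prove $\Gamma$-convergence and compactness in all three regimes, for every continuous double well potential and for finitely dependent random weights in dimension $d\ge2$. No rate, moment or ellipticity condition is imposed. For example, let the nearest neighbor weights be independent with any law on $[0,\infty)$ for which $\PP(\omega_{xy}>0)$ exceeds the percolation threshold, and let $\e\to0$. Then almost surely
\[
k_{N,\e}\Gto\sigma(W)\int_{\partial^*\{u=1\}}\sqrt{\theta\,\nu\cdot A\nu}\;d\mathcal H^{d-1}
\qquad\text{if and only if}\qquad N\e\to\infty .
\]
Here $A$ is the effective conductivity, $\theta$ the density of the infinite cluster and $\nu$ the normal. Since the law may depend on $N$, we also get a stability result: the limits in \cite{vGB} are unchanged by independent noise that tends to zero in probability, however large its outliers.

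The lower bound rests on three ideas. Convex duality on the probability space gives a sharp inequality in one large box. Next, the boxes where this inequality fails are too sparse to help a macroscopic interface. Finally, slicing the \emph{range} of $u$ splits an interface of diverging width into many interfaces of bounded width, so that the box size can stay fixed.

Several ingredients are borrowed. The convex description of the energy through level sets is Ishikawa's \cite{Ish}; see also \cite{AB} for optimal profiles and \cite{CT} for convex cell problems. The control of a cut by a Peierls argument is in the spirit of \cite{Zhang}, and the topological step of Lemma~\ref{lem:defects} is a version of the argument in \cite{Timar}.

\subsection{Structure of the paper}

Section~\ref{sec:setup} contains the assumptions and defines the surface tensions. The $\Gamma$-convergence and compactness theorems are stated and proved in Section~\ref{sec:main}. In Section~\ref{sec:range} we deduce the exact ranges of $\e$ for \eqref{eq:h} and \eqref{eq:k}. Section~\ref{sec:disc} discusses the hypotheses and what is left open.

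\section{Setup}\label{sec:setup}

\subsection{Graph notation}

Fix integers $d\ge2$ and $r\ge1$. Distances and diameters are taken in the maximum norm. A \emph{weight field} is a symmetric function $\omega:\Z^d\times\Z^d\to[0,\infty)$ that vanishes unless $0<|x-y|_\infty\le r$. Its \emph{edges} are the pairs with positive weight. The weights \emph{at} a set $S$ are the $\omega_{xy}$ with $x\in S$. We write $\tau_x$ for the shift by $x$. For $K\le\infty$, $\CC_K$ is the union of the connected components of diameter at least $K$.

For each $N$ let $\omega^N$ be an $N\Z^d$-periodic random weight field. The fields for different $N$ may be coupled in any way. We assume the following.
\begin{enumerate}
\item[$(H_1)$] Each $\omega^N$ is stationary, and the weights at two sets whose distance modulo $N\Z^d$ exceeds $r$ are independent.
\item[$(H_2)$] The finite dimensional distributions of $(\omega^N,\one_{\omega^N>0})$ converge to those of $(\omega,\one_{\omega>0})$, for some random weight field $\omega$.
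\item[$(H_3)$] For $\omega$ we have $\theta:=\PP(0\in\CC_\infty)>0$. With probability tending to $1$ as $R\to\infty$, any two vertices of $\CC_R\cap[-3R,3R]^d$ are joined by a path in $[-5R,5R]^d$.
\end{enumerate}
The field $\omega$ is stationary and finitely dependent, hence ergodic. For this field put $\theta_K:=\PP(0\in\CC_K)$, so that $\theta_K\downarrow\theta$. We let $\GG_N$ be a largest component of $\omega^N$ on the discrete torus.

Condition $(H_3)$ is trivial, with $\theta=1$, if all nearest neighbor weights are positive. This covers randomly weighted triangulations of the square grid. It also holds if the edges of $\omega$ form a supercritical Bernoulli bond or site percolation on $\Z^d$. Indeed, in that case, for each $c\in(0,1)$, the graph induced on $[-n,n]^d$ has exactly one component of diameter at least $cn$ with probability tending to $1$ \cite[Section 7.4]{Grimmett}, \cite{PP}.

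\subsection{The functionals}

Throughout, $W:\R\to[0,\infty)$ is continuous and vanishes exactly at $0$ and $1$. For $\lambda\in(0,\infty]$ and periodic $u$ put
\[
e_\lambda(u,x):=\sum_y\omega^N_{xy}(u_x-u_y)_+^2+\lambda W(u_x),\qquad
E_\lambda(u):=\sum_{x\in\Z^d/N\Z^d}e_\lambda(u,x),
\]
with $\infty\cdot0=0$. Thus $E_\infty$ is the graph cut. We use the same notation $e_\lambda$ for the field $\omega$. We have
\begin{equation}\label{eq:dict}
h_{N,\e}=N^{1-d}E_{N^{d-1}/\e},\qquad k_{N,\e}=N\e\,N^{1-d}E_{(N\e)^{-2}}.
\end{equation}
We identify $u$ with the function $z\mapsto u_{\lfloor Nz\rfloor}$ and extend the functionals by $+\infty$ to other functions on $\T^d=\R^d/\Z^d$. The letter $Q$ always denotes an open cube of side at most $1/4$, and $Q_0:=(-1/8,1/8)^d$.

\subsection{Two probabilistic estimates}\label{sec:prob}

This subsection and Lemmas~\ref{lem:defects} and~\ref{lem:comp} apply both to the given sequence $\omega^N$ and to the \emph{constant sequence} $\omega^N=\omega$.

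\begin{lemma}\label{lem:lln}
Let $Y_N\ge0$ be functions of the weights within distance $(\log N)^3$ of the origin. Suppose that they are bounded by a fixed power of $\log N$ and have bounded expectations. Fix an integer $R\ge1$. Then almost surely, for all compactly supported Riemann integrable $\psi$,
\[
(R/N)^d\sum_{x\in R\Z^d}\psi(x/N)\,Y_N(\tau_x\omega^N)-\E Y_N(\omega^N)\int\psi\to0 .
\]
\end{lemma}

\begin{proof}
If $\psi$ is the indicator of a rational cube, the variance is at most $CN^{-d}(\log N)^C$, which is summable. Apply Chebyshev's inequality and the Borel-Cantelli lemma, and approximate a general $\psi$ from above and below.
\end{proof}

For an integer $R\ge r$, the \emph{boxes} at scale $R$ are $B_i:=Ri+[0,R]^d$, $i\in\Z^d$. Two boxes are adjacent if they intersect. A \emph{marking rule} decides whether $B_i$ is marked, in the same way for all $i$, from the weights at the vertices within distance $10R$ of $B_i$. The rule may depend on $N$.

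\begin{lemma}\label{lem:peierls}
For $\eta\in(0,1/2)$ there is $\beta(\eta)>0$, independent of $R$, with the following property. Let $N\ge80R$ and let boxes be marked with probability at most $\beta(\eta)$. Then, with probability at least $1-\eta e^{-m}$, a given box lies in no connected set of $m$ boxes that has diameter at most $N/4$ and at least $\eta m$ marked boxes.
\end{lemma}

\begin{proof}
There are at most $C^m$ choices for the connected set and a subset of it, with $C=C(d)$. Boxes of the set whose indices agree modulo $23$ are marked independently. So the probability of failure is at most $C^m\beta^{\eta m/23^d}$.
\end{proof}

Large weights are handled by contraction. Fix $M$, not an atom of any $\omega_{0y}$, so large that the probability that some weight of $\omega$ at $[0,r]^d$ exceeds $M$ is less than $\beta(1/4)$. Let $H(x)$ be the set of vertices joined to $x$ by edges of weight greater than $M$, including $x$ itself. Lemma~\ref{lem:peierls} gives, for large $N$,
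\begin{equation}\label{eq:tail}
\PP(\operatorname{diam}H(0)\ge t)\le Ce^{-ct},\qquad t\le(\log N)^2 .
\end{equation}
So almost surely, for each $L$ and large $N$, all $H(x)$ with $|x|\le LN$ have diameter at most $(\log N)^2$. Let $p(x)$ be the barycenter of $H(x)$. The point of this definition is that
\begin{equation}\label{eq:gauge}
p(x)=p(y)\quad\text{whenever }\omega_{xy}>M .
\end{equation}

\subsection{The surface tensions}\label{sec:tension}

Let $\mathcal X$ be the space of bounded continuous functions of finitely many weights that vanish when $\sum_y\omega_{0y}$ is large enough. A \emph{corrector} is a function
\[
\chi(\omega,s)=\chi_0(\omega)+\sum_{j=1}^m\chi_j(\omega)\one_{s<s_j},\qquad s\in(0,1),
\]
where $s_j\in(0,1)$, $\chi_j\in\mathcal X$ and $\chi_1,\dots,\chi_m\ge0$. If $\lambda=\infty$ we require $m=0$. Given $\nu\in\R^d$, put
\begin{equation}\label{eq:ut}
g_x(s):=\nu\cdot p(x)+\chi(\tau_x\omega,s),\qquad u^t_x:=|\{s\in(0,1):g_x(s)>t\}| .
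\end{equation}
This is a family of interfaces with normal $\nu$, indexed by their position $t$. Since $(a-b)_+^2$ is twice the area of $\{b<s'<s<a\}$,
\begin{equation}\label{eq:lift}
\int_\R e_\lambda(u^t,x)\,dt=2\sum_y\omega_{xy}\iint_{s'<s}\big(g_x(s)-g_y(s')\big)_+\,ds'ds+\lambda\sum_{j\ge1}W(s_j)\chi_j(\tau_x\omega).
\end{equation}
For $\lambda\in(0,\infty]$ define
\begin{equation}\label{eq:phi}
\varphi_\lambda(\nu):=\inf_\chi\ \E\int_\R e_\lambda(u^t,0)\,dt .
\end{equation}
By \eqref{eq:tail}, \eqref{eq:gauge} and \eqref{eq:lift}, $\varphi_\lambda$ is finite, convex and positively $1$-homogeneous. We do not claim that it is even. The effective conductivity is the symmetric matrix $A$ given by
\begin{equation}\label{eq:A}
\nu\cdot A\nu:=\inf_{\chi\in\mathcal X}\frac12\,\E\sum_y\omega_{0y}(g_0-g_y)^2,\qquad g_x=\nu\cdot p(x)+\chi(\tau_x\omega).
\end{equation}
We set
\[
\varphi_0(\nu):=\sigma(W)\sqrt{\theta\,\nu\cdot A\nu}.
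\]
Finally, for $\lambda\in[0,\infty]$,
\[
\TV_\lambda(u):=\begin{cases}\int_{\T^d}\varphi_\lambda\big(\frac{dDu}{d|Du|}\big)\,d|Du|&\text{if }u\in BV(\T^d;\{0,1\}),\\ +\infty&\text{otherwise.}\end{cases}
\]

\section{$\Gamma$-convergence and compactness}\label{sec:main}

\subsection{The results}

Assume $(H_1)$--$(H_3)$. Let $\lambda_N\in(0,\infty]$ satisfy
\[
\lambda_N\to\lambda\in[0,\infty],\qquad N^2\lambda_N\to\infty .
\]
The second condition only says that the macroscopic interface width tends to zero. Put
\[
F_N:=\begin{cases}N^{1-d}E_{\lambda_N}&\text{if }\lambda>0,\\ \lambda_N^{-1/2}N^{1-d}E_{\lambda_N}&\text{if }\lambda=0.\end{cases}
\]

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
We have $\varphi_\lambda(\nu)>0$ for $\nu\ne0$. Almost surely $F_N\Gto\TV_\lambda$ in $L^q(\T^d)$ for all $q\in[1,\infty)$. The lower bound holds under the weaker assumption that $(u_N-u)\one_{\GG_N}\to0$ in measure.
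\end{theorem}

\begin{theorem}[Compactness]\label{thm:comp}
Let $\liminf_{|s|\to\infty}W(s)>0$. Almost surely $|\GG_N|/N^d\to\theta$, and every sequence with $\sup_NF_N(u_N)<\infty$ has a subsequence such that $(u_N-u)\one_{\GG_N}\to0$ in measure, for some $u\in BV(\T^d;\{0,1\})$. If $W(s)\ge c|s|^q$ for large $|s|$, the convergence holds in $L^q$.
\end{theorem}

The factor $\one_{\GG_N}$ can be omitted when $\theta=1$. Otherwise it is needed, because small components can change phase at no cost.

\begin{theorem}[Stability]\label{thm:stab}
On one event of full probability, Theorems~\ref{thm:gamma} and~\ref{thm:comp} remain true whenever $o(N^{d-1})$ weights per period are lowered in $F_N$, in any way.
\end{theorem}

We prove the three theorems together. The energies may be computed with lowered weights, while $\CC_K$, $\GG_N$ and all marks refer to the original ones. Lowering weights cannot harm the upper bound.

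\subsection{Removing small defects}

\begin{lemma}\label{lem:defects}
Fix $\eta\in(0,1/2)$, $R\ge r$, and marking rules that for large $N$ mark a box with probability at most $\beta(\eta)$. Almost surely the following holds for all $Q'\Subset Q$ and large $N$.

Let $I$ be a set of at most $N^{d-1/2}$ boxes. Let $f:\R^d\to[0,1]$ be Lipschitz, and constant on each box in $NQ$ that is neither marked nor in $I$. Then there are a Lipschitz function $\tilde f:NQ'\to[0,1]$ and a set $I'$ of at most $2\eta|I|$ boxes such that
\begin{enumerate}
\item[(a)] almost everywhere $\nabla\tilde f\in\{0,\nabla f\}$, and $\nabla\tilde f=0$ outside the boxes of $I\cup I'$;
\item[(b)] the set $\{\tilde f\neq f\}$ and the marked boxes in $NQ$ have total volume at most $C(d)\eta N^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the boxes in $NQ$ that are marked or in $I$. Call a component of this set large if it has more than $(\log N)^2$ boxes, and small otherwise. By Lemma~\ref{lem:peierls} and the Borel-Cantelli lemma, for large $N$ the marked fraction of every large component is at most $\eta$, whatever $I$ is. So the set $I'$ of marked boxes in large components has at most $\eta|I|/(1-\eta)$ elements.

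Let $X$ be the union of the boxes of a small component that meets $NQ'$. All other boxes touching $X$ lie in $NQ$, and $f$ is constant on them. Hence the field $\one_X\nabla f$ is curl free on $\R^d$ and equals $\nabla f_X$ for a Lipschitz function $f_X$. Enclose $X$ in a cube of side $\operatorname{diam}X$. Since $d\ge2$, the complement of this cube is connected, so we may take $f_X=0$ there. Let $\tilde f$ be $f-\sum_Xf_X$, truncated to $[0,1]$. This gives (a).

The cubes of those $X$ that contain a box of $I$ have total volume at most $|I|(R\log^2N)^d=o(N^d)$. Every other $X$ is a component of the set of marked boxes. Let $m_i$ be the size of the component of $B_i$ in that set, with $m_i=0$ if $B_i$ is unmarked. The remaining cubes and the marked boxes have total volume at most $2R^d\sum_i\min(m_i,\log^2N)^d$, summed over the boxes in $NQ$. Each summand has expectation at most $C\eta$ by Lemma~\ref{lem:peierls}. Lemma~\ref{lem:lln} now gives (b).
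\end{proof}

\subsection{Compactness}

By Lemma~\ref{lem:lln} and $(H_2)$, almost surely $\one_{\CC_K}(\lfloor N\cdot\rfloor)\rightharpoonup\theta_K$ weakly$^*$ for each finite $K$. Choose $K_N\to\infty$, $K_N\le\log N$, so slowly that $\CC^N:=\CC_{K_N}$ satisfies $\one_{\CC^N}\rightharpoonup\theta$. For the constant sequence we take $\CC^N:=\CC_\infty$ instead, which has the same property by the ergodic theorem. We say that $u_N\to v$ \emph{on the cluster} in $Q$ if $\int_Q\one_{\CC^N}|u_N-v|\to0$. Such a limit is unique, since $\theta>0$.

An edge is \emph{$c$-regular} if its weight is at least $c$ and all weights at its endpoints are at most $1/c$. Put
\[
T_c(u;Q):=N^{1-d}\sum|u_x-u_y|,
\]
where the sum runs over the $c$-regular edges in $NQ$.

\begin{lemma}\label{lem:comp}
Almost surely the following holds for every $Q$ and along every subsequence. Let $u_N:\Z^d\to[0,1]$, and let $T_c(u_N;Q')$ be bounded for each $c>0$ and $Q'\Subset Q$. Then a further subsequence converges on the cluster in $Q$. If all $T_c(u_N;Q')$ tend to zero, the limit is constant.
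\end{lemma}

\begin{proof}
Let $\eta=1/m$ with an integer $m\ge3$. Leave $B_0$ unmarked if each $B_i$ with $i\in\{0,1\}^d$ meets $\CC_R$, and any two vertices of $\CC_R\cap[-3R,3R]^d$ are joined in $[-5R,5R]^d$ by $c$-regular edges. Choose $R$ large and then $c$ small. By $(H_2)$ and $(H_3)$, the marking probability is then at most $\beta(\eta)$ for large $N$.

Take $Q_1\Subset Q_2\Subset Q_3\Subset Q$ with $|Q\setminus Q_1|\le\eta$. By averaging over $s\in[0,1)$ we find $s$ such that $u^\sharp:=\lfloor mu_N+s\rfloor/m$ changes across at most $mN^{d-1}T_c(u_N;Q_3)$ regular edges in $NQ_3$. Let $I$ consist of the boxes within distance $6R$ of these edges.

Let $f(Ri)$ be the value of $u^\sharp$ at some vertex of $\CC_R\cap B_i$, or $0$ if there is none, and interpolate multilinearly. On each unmarked box in $NQ_2$ that is not in $I$, $f$ is constant and agrees with $u^\sharp$ on $\CC_R$. Apply Lemma~\ref{lem:defects} to $Q_1\Subset Q_2$. The total variation of $\tilde f(N\cdot)$ in $Q_1$ is at most $C(R,m)T_c(u_N;Q_3)$. Hence a subsequence converges in $L^1(Q_1)$ to some $v_\eta$, which we extend by zero, and
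\[
\limsup_N\int_Q\one_{\CC^N}|u_N-v_\eta|\le C\eta .
\]
Take a diagonal subsequence in $m$. Then $\theta\|v_\eta-v_{\eta'}\|_{L^1}\le C(\eta+\eta')$, so $v_\eta$ converges to the required limit. If the $T_c$ tend to zero, each $v_\eta$ is constant on its cube $Q_1$.
\end{proof}

Let $S(s)$ be the truncation of $3s-1$ to $[0,1]$. For $\ell\ge1$ and $a,b\in\R$,
\begin{equation}\label{eq:MM}
|S(a)-S(b)|\le C\big(\ell(a-b)^2+\ell^{-1}W(a)+\ell^{-1}W(b)\big).
\end{equation}
Indeed, if $a$ or $b$ lies in $[1/4,3/4]$, the bracket is at least a positive multiple of $|a-b|$. Otherwise either $S(a)=S(b)$ or $|a-b|\ge1/2$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:comp}]
Apply Lemma~\ref{lem:comp}, on overlapping cubes that cover $\T^d$, to the indicator of any union of components in $\CC^N$. Every limit is a constant, and this constant is $0$ or $1$. So the density of such a union can accumulate only at $0$ and $\theta$. If all components had size $o(N^d)$ along a subsequence, we could form a union with density tending to $\theta/2$. Hence
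\begin{equation}\label{eq:giant}
|\GG_N\,\triangle\,\CC^N|=o(N^d)\quad\text{on the discrete torus.}
\end{equation}
Now let $F_N(u_N)\le C$. Then $\int W(u_N)\to0$, so $u_N-S(u_N)\to0$ in measure. Use \eqref{eq:MM} with $\ell=\max(1,\lambda_N^{-1/2})$. It shows that each $T_c(S(u_N);Q)$ is bounded; the lowered edges contribute $o(1)$. Lemma~\ref{lem:comp} provides the limit $u$, which lies in $BV(\T^d;\{0,1\})$ by Lemmas~\ref{lem:pos} and~\ref{lem:lower} below. If $W\ge c|s|^q$ at infinity, then $|u_N|^q$ is uniformly integrable, because $\int W(u_N)\to0$.
\end{proof}

\begin{lemma}\label{lem:pos}
For $\lambda\in[0,\infty]$ and $\nu\ne0$ we have $\varphi_\lambda(\nu)>0$.
\end{lemma}

\begin{proof}
We use the constant sequence. Suppose that $\lambda>0$ and $\varphi_\lambda(\nu)=0$. Take a corrector with value less than $\kappa^2$ in \eqref{eq:phi}. By the ergodic theorem, for large $N$ there is $|t|\le\kappa N$ with $N^{1-d}\sum_{x\in NQ_0}e_\lambda(u^t,x)\le\kappa$. Let $\kappa\to0$ slowly. The functions $S(u^t)$ converge to $\one_{\nu\cdot z>0}$, while all their $T_c$ tend to zero by \eqref{eq:MM}. This contradicts Lemma~\ref{lem:comp}. If $\nu\cdot A\nu=0$, the truncations of $\frac12+g_x/N$ to $[0,1]$, with $g$ nearly optimal in \eqref{eq:A}, give the same contradiction by the Cauchy-Schwarz inequality.
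\end{proof}

\subsection{A sharp inequality in one box}

Fix $\rho\in C^\infty(\R^d)$, positive on $Q_0$ and zero elsewhere, with $\int\rho=1$. We treat two cases together.
\begin{enumerate}
\item[(I)] Here $\lambda\in(0,\infty]$, $e^R:=e_\lambda$, $\varphi:=\varphi_\lambda$ and $\Phi(s):=s$.
\item[(II)] Here $V$ is another continuous double well potential, and $e^R:=R\,e_{R^{-2}}$ with $V$ in place of $W$. We put $\varphi(\nu):=\sigma(V)\sqrt{\theta\,\nu\cdot A\nu}$ and $\Phi(s):=\frac2{\sigma(V)}\int_0^s\sqrt V$.
\end{enumerate}
For $u:\Z^d\to[0,1]$ and $\zeta\in\R^d$ define the local averages
\[
\bar u(\zeta):=\frac1{\theta R^d}\sum_{x\in\CC_R}\rho\Big(\frac{x-\zeta}R\Big)\Phi(u_x),\qquad
\bar e(\zeta):=\frac1{R^d}\sum_x\rho\Big(\frac{x-\zeta}R\Big)e^R(u,x).
\]
We write $\bar1$ for $\bar u$ when $u\equiv1$. For all weights and all $u$ we have $|\nabla\bar u|\le C/R$.

\begin{lemma}\label{lem:calib}
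For almost every $\omega$ the following holds. Let $R\to\infty$ along a sequence, let $u_R:\Z^d\to[0,1]$ and $|\zeta_R|_\infty\le2R$, and suppose that $R\,\bar e(\zeta_R)\to L<\infty$. Then
\[
\limsup_R\varphi\big(R\nabla\bar u_R(\zeta_R)\big)\le L .
\]
If $L=0$, then $\bar u_R(\zeta_R)$ can accumulate only at $0$ and $1$.
\end{lemma}

\begin{proof}
{\bf Step 1: preparation.} We may pass to subsequences. Let $\zeta_R/R\to z_0$, $\rho_0:=\rho(\cdot-z_0)$ and $Q:=z_0+Q_0$. Lemma~\ref{lem:comp}, for the constant sequence with $N=R$, gives $u_R\to v$ on the cluster in $Q$. In case (I) we apply it to $S(u_R)$, using \eqref{eq:MM} and the fact that $W(u_R)\to0$ in measure; the limit is binary. In case (II) we apply it to $u_R$, using the Cauchy-Schwarz inequality; here $\theta\int\rho_0V(v)\le L$. In both cases $L=0$ forces $v\equiv0$ or $v\equiv1$.

The density of $\CC_R\setminus\CC_\infty$ tends to zero, so
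\[
\bar u_R(\zeta_R)\to\int\rho_0\,\Phi(v),\qquad R\nabla\bar u_R(\zeta_R)\to-\int\Phi(v)\nabla\rho_0 .
\]
This proves the last assertion. For the first, it suffices by approximation to show
\begin{equation}\label{eq:goal}
L\ge\varphi\Big(-\int\Phi(v)\nabla\tilde\rho\Big)\qquad\text{for }\tilde\rho\in C_c^\infty(Q)\text{ with }0\le\tilde\rho<\rho_0\text{ in }Q.
\end{equation}
Put $\psi_x:=\tilde\rho(p(x)/R)$. For large $R$ and $|x-y|_\infty\le r$ we have $\psi_y\le\rho((x-\zeta_R)/R)$ and
\begin{equation}\label{eq:taylor}
R(\psi_x-\psi_y)=\big(\nabla\tilde\rho(x/R)+o(1)\big)\cdot\big(p(x)-p(y)\big).
\end{equation}

We use two facts. First, let $Y(\omega,a)$ be continuous in $a\in[0,1]$ with $\E\sup_a|Y|<\infty$. Then almost surely, for $\phi\in C_c(Q)$ and whenever $u=u_R\to v$ on the cluster,
\begin{equation}\label{eq:erg}
R^{-d}\sum_{x\in\CC_\infty}\phi(x/R)\,Y(\tau_x\omega,u_x)\to\int\phi(z)\,\E\big[Y(\omega,v(z));\,0\in\CC_\infty\big]\,dz .
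\end{equation}
For $Y=Y_1(\omega)Y_2(a)$ with $Y_1$ bounded this follows from the ergodic theorem, and sums of such functions are dense. By the same argument, $Y$ may also depend on the values $u_y$ at the other ends of the edges at $x$; these are replaced by $v(z)$ too.

Second, suppose that $Y$ is integrable and that $Y(\tau_x\omega)$ sums to zero over every finite component. Then $\E[Y;0\in\CC_\infty]=\E Y$. Indeed, by stationarity, averaging over a finite component of the origin does not change the expectation.

\smallskip
{\bf Step 2: case (I).} Fix a rational $\nu$. In the expectation of \eqref{eq:lift} at $x=0$, replace $(g_0(s)-g_y(s'))_+$ by $\vartheta_{0y}(\omega,s',s)\,(g_0(s)-g_y(s'))$, where $\vartheta_{0y}$ is measurable with values in $[0,1]$. Call the result $\mathcal L(\chi,\vartheta)$, so that $\varphi_\lambda(\nu)=\inf_\chi\max_\vartheta\mathcal L$.

The function $\mathcal L$ is affine in each variable, the correctors form a convex cone, and $\vartheta$ ranges over a weakly$^*$ compact convex set. Also $\mathcal L$ is weakly$^*$ continuous in $\vartheta$, because $\omega_{0y}(g_0(s)-g_y(s'))$ is integrable by \eqref{eq:gauge} and the definition of $\mathcal X$. Under these conditions $\inf$ and $\max$ commute \cite{Fan}. Hence some $\vartheta$ satisfies $\inf_\chi\mathcal L(\chi,\vartheta)=\varphi_\lambda(\nu)$.

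Extend $\vartheta$ to all ordered pairs by stationarity, and put
\[
J^+_{xy}(a):=2\omega_{xy}\iint_{s'<s}\vartheta_{xy}\one_{s<a},\qquad
J^-_{xy}(a):=2\omega_{xy}\iint_{s'<s}\vartheta_{xy}\one_{s'<a}.
\]
These are continuous in $a$, vanish at $0$, and have a common value $j_{xy}\le\omega_{xy}$ at $1$. They satisfy
\begin{equation}\label{eq:edge}
J^+_{xy}(a)-J^-_{xy}(b)\le\omega_{xy}(a-b)_+^2 .
\end{equation}
Let $D_x(a):=\sum_y(J^+_{xy}(a)-J^-_{yx}(a))$ and $\xi_\nu:=\E\sum_yj_{0y}(p(0)-p(y))$. By stationarity,
\[
\mathcal L(\chi,\vartheta)=\xi_\nu\cdot\nu+\E[\chi_0D_0(1)]+\sum_{j\ge1}\E\big[\chi_j\,\big(D_0(s_j)+\lambda W(s_j)\big)\big].
\]
This is bounded below on the cone of correctors. Varying each $\chi_j$ separately, we conclude that $\xi_\nu\cdot\nu=\varphi_\lambda(\nu)$ and that almost surely
\begin{equation}\label{eq:div}
D_x(1)=0,\qquad D_x(a)+\lambda W(a)\ge0\quad\text{for all }a\in[0,1].
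\end{equation}
(For finite $\lambda$ take rational $a$ first and use continuity. For $\lambda=\infty$ the inequality is trivial.)

By \eqref{eq:edge} and \eqref{eq:div}, with sums over $\CC_\infty$,
\[
\sum_x\psi_x\,e_\lambda(u,x)\ge\sum_{x,y}(\psi_x-\psi_y)\,J^-_{yx}(u_x).
\]
Multiply by $R^{1-d}$ and use \eqref{eq:taylor} and \eqref{eq:erg}. Only edges of weight at most $M$ occur on the right, so all terms are integrable. Since $D_x(1)=0$, the quantity $\sum_yj_{yx}(p(x)-p(y))$ sums to zero over each finite component. Its expectation is $-\xi_\nu$. As $v$ is binary, we obtain $L\ge-\xi_\nu\cdot\int v\nabla\tilde\rho$. The vectors $\xi_\nu$ are bounded, so letting $\nu\to-\int v\nabla\tilde\rho$ gives \eqref{eq:goal}.

\smallskip
{\bf Step 3: case (II).} Fix a rational $\mu$ with $\mu\cdot A\mu\le\theta$. Give stationary antisymmetric edge fields the squared norm $\frac12\E\sum_y\omega_{0y}\gamma_{0y}^2$. Let $\gamma=\gamma^\mu$ be the element of least norm in the closure of the fields $g_x-g_y$ in \eqref{eq:A}, with $\nu=\mu$. It is orthogonal to the increments of all $\chi\in\mathcal X$. Hence
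\begin{equation}\label{eq:harm}
\sum_y\omega_{xy}\gamma_{xy}=0,\qquad\frac12\E\sum_y\omega_{0y}\gamma_{0y}(p(0)-p(y))=A\mu,\qquad\|\gamma\|^2=\mu\cdot A\mu .
\end{equation}
Let $w_{xy}$ be the mean of $\sqrt V$ between $u_x$ and $u_y$. Expanding $(u_x-u_y-\gamma_{xy}w_{xy}/R)^2\ge0$ gives
\[
(u_x-u_y)^2\ge\frac{\sigma(V)}R\gamma_{xy}\big(\Phi(u_x)-\Phi(u_y)\big)-\frac1{R^2}\gamma_{xy}^2w_{xy}^2 .
\]
Multiply by $\frac14R^{2-d}\omega_{xy}(\psi_x+\psi_y)$, sum over $x,y\in\CC_\infty$, and use the first identity in \eqref{eq:harm}. The result is
\begin{align*}
R\,\bar e(\zeta_R)\ge{}&\frac{\sigma(V)}2R^{1-d}\sum_{x,y}\Phi(u_x)(\psi_y-\psi_x)\,\omega_{xy}\gamma_{xy}\\
&+R^{-d}\sum_x\psi_x\Big(V(u_x)-\frac12\sum_y\omega_{xy}\gamma_{xy}^2w_{xy}^2\Big).
\end{align*}
As in Step 2, the first term tends to $-\sigma(V)A\mu\cdot\int\Phi(v)\nabla\tilde\rho$. By \eqref{eq:erg}, the limit of the second is at least $(\theta-\mu\cdot A\mu)\int\tilde\rho\,V(v)\ge0$. The supremum over $\mu$ gives \eqref{eq:goal}.
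\end{proof}

From now on $\bar u$ and $\bar e$ are computed with $\omega^N$, and in case (I) with $\lambda_N$ in place of $\lambda$. Call a box \emph{$(\delta,c)$-good} if, for every $\zeta$ in it, $|\bar1(\zeta)-1|\le\delta$ and every $u:\Z^d\to[0,1]$ with $\bar u(\zeta)\in[\delta,1-\delta]$ satisfies
\begin{equation}\label{eq:good}
\bar e(\zeta)\ge c/R,\qquad\varphi(\nabla\bar u(\zeta))\le(1+2\delta)\,\bar e(\zeta).
\end{equation}

\begin{lemma}\label{lem:good}
For each $\delta\in(0,1/4)$ there is $c>0$ such that
\[
\lim_{R\to\infty}\liminf_{N\to\infty}\PP\big(B_0\text{ is }(\delta,c)\text{-good}\big)=1 .
\]
\end{lemma}

\begin{proof}
First use $\omega$ and $\lambda$. Let $m_b$ be the lower limit, as $R\to\infty$, of the infimum of $R\bar e(\zeta)$ over all $u$ and $|\zeta|_\infty\le bR$ with $\bar u(\zeta)\in[\delta,1-\delta]$. By Lemma~\ref{lem:calib}, $m_2>0$ almost surely. The variable $\inf_{b<2}m_b\ge m_2$ is shift invariant, hence constant. Choose $c$ with $2c$ below this constant.

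Almost surely, for large $R$, \eqref{eq:good} then holds on $B_0$ with $2c$ and $1+\delta$ in place of $c$ and $1+2\delta$. Indeed, along a sequence violating the second inequality $R\bar e$ is bounded, and a limit $L\ge2c$ would satisfy $(1+\delta)L\le L$ by Lemma~\ref{lem:calib}. The condition on $\bar1$ follows from the ergodic theorem.

Now fix $R$. Only finitely many weights and values of $u$ are involved. By $(H_2)$ and Skorokhod's theorem we may assume that these weights of $\omega^N$ converge to those of $\omega$, and eventually have the same zeros. The pairs $(u,\zeta)$ range over a compact set. On it $\bar u$ and $\nabla\bar u$ are continuous, and $\bar e$ is jointly lower semicontinuous in $u$, $\zeta$, the weights and $\lambda\in(0,\infty]$. So the stronger inequalities for $\omega$ imply \eqref{eq:good} for large $N$.
\end{proof}

\subsection{The lower and upper bounds}

\begin{lemma}[Lower bound]\label{lem:lower}
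Almost surely, $\TV_\lambda(u)\le\liminf_NF_N(u_N)$ along every subsequence for which $(u_N-u)\one_{\GG_N}\to0$ in measure.
\end{lemma}

\begin{proof}
We may assume that $F_N(u_N)$ has a finite limit. Then $\int W(u_N)\to0$, so $u$ is binary by \eqref{eq:giant}. Truncation does not increase the energy, so let $0\le u_N\le1$.

Fix a small rational $\delta>0$. If $\lambda>0$ we use case (I). If $\lambda=0$ we use case (II), with a potential $V\le1$ such that $\sigma(V)\ge2-\delta$. Take $c$ from Lemma~\ref{lem:good} and put $\eta:=\delta\min(c,1)$. Mark the boxes that are not $(\delta,c)$-good. Fix $R$ so large that $\theta_R-\theta\le\delta$ and that the marking probability is at most $\beta(\eta)$ for large $N$. Constants $C$ below do not depend on $\delta$ or $R$.

\smallskip
{\bf Step 1: slicing.} We construct $w_N:\Z^d\to[0,1]$, periodic and converging to $u$ on the cluster, such that
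\begin{equation}\label{eq:slice}
\mathcal E_N:=N^{1-d}\sum_{x\in\Z^d/N\Z^d}e^R(w_N,x)\le(b_\delta+o(1))\,F_N(u_N).
\end{equation}
If $\lambda>0$, take $w_N=u_N$ and $b_\delta=1$.

If $\lambda=0$, start from $s_0=\delta$ and choose successive levels with
\[
\Delta_i:=s_{i+1}-s_i=R\sqrt{\lambda_N}\min_{[s_i,s_{i+1}]}\sqrt W,
\]
for as long as $s_{i+1}\le1-\delta$. Let $w^i$ be the truncation of $(u_N-s_i)/\Delta_i$ to $[0,1]$. Across an edge, the increments of the functions $\Delta_iw^i$ have one sign, and their sum is no larger in modulus than the increment of $u_N$. At a vertex, at most one $w^i$ lies in $(0,1)$, and for this index $\lambda_NW(u_N)\ge\Delta_i^2R^{-2}V(w^i)$. Therefore
\[
F_N(u_N)\ge\sum_i\frac{\Delta_i^2}{R\sqrt{\lambda_N}}\ N^{1-d}\sum_xe^R(w^i,x).
\]
The coefficients form a Riemann sum for $\int_\delta^{1-\delta}\sqrt W=:1/b_\delta$. Let $w_N$ be the slice of least energy. It satisfies \eqref{eq:slice}, and it equals $u$ wherever $|u_N-u|<\delta$.

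\smallskip
{\bf Step 2: coarse graining.} Let $f$ be the truncation of $\bar w_N$ to $[\delta,1-\delta]$. Fix $Q'\Subset Q$ and consider the boxes in $NQ$. Let $I_0$ be the set of those within distance $2R$ of a lowered edge, so that $|I_0|=o(N^{d-1})$. Let $I_1$ be the set of the remaining good boxes on which $f$ is not constant. By \eqref{eq:good}, each box of $I_1$ has energy at least $cR^{d-1}/C$ within distance $R$. Hence
\[
R^{d-1}|I_1|\le Cc^{-1}N^{d-1}\mathcal E_N .
\]
Apply Lemma~\ref{lem:defects} with $I=I_0\cup I_1$, and put $f_N(z):=\tilde f(Nz)$. Use \eqref{eq:good} on $I_1$, and $|\nabla f|\le C/R$ on $I_0\cup I'$. Since $\eta\le c\delta$, this gives
\begin{equation}\label{eq:local}
\int_{Q'}\varphi(\nabla f_N)\le(1+2\delta)N^{1-d}\int_{NQ}\bar e+C\delta\,\mathcal E_N+o(1).
\end{equation}

Next we compare $f_N$ with $u$. We have $\limsup_N\int\one_{\CC_R}|\Phi(w_N)-u|\le\theta_R-\theta\le\delta$. Translations are continuous in $L^1$, so $\limsup_N\|\bar w_N(N\cdot)-u\,\bar1(N\cdot)\|_{L^1}\le C\delta$. On good boxes $|\bar1-1|\le\delta$. With Lemma~\ref{lem:defects}(b) we conclude that
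\begin{equation}\label{eq:close}
\limsup_N\|f_N-u\|_{L^1(Q')}\le C\delta .
\end{equation}

\smallskip
{\bf Step 3: conclusion.} Sum \eqref{eq:local} over finitely many disjoint cubes $Q$ in $\T^d$. The integral of $\bar e$ over a period is $N^{d-1}\mathcal E_N$, so
\[
\limsup_N\sum_Q\int_{Q'}\varphi(\nabla f_N)\le(1+C\delta)\,b_\delta\lim_NF_N(u_N).
\]
If $\lambda=0$, then $\varphi=\varphi_0\,\sigma(V)/\sigma(W)$ and $b_\delta\,\sigma(W)/\sigma(V)\to1$ as $\delta\to0$. In either case let $\delta\to0$ along a diagonal sequence. By \eqref{eq:close}, Lemma~\ref{lem:pos} and lower semicontinuity, $u\in BV(Q')$ and
\[
\sum_Q\int_{Q'}\varphi_\lambda\Big(\frac{dDu}{d|Du|}\Big)d|Du|\le\lim_NF_N(u_N).
\]
The cubes are arbitrary, so $u\in BV(\T^d)$. Choose them to tile $\T^d$ with $|Du|$-null faces, and let $Q'\uparrow Q$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
Almost surely, for every $u\in BV(\T^d;\{0,1\})$ there are $u_N\to u$ in $L^1$, with values in $[0,1]$, such that $\limsup_NF_N(u_N)\le\TV_\lambda(u)$.
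\end{lemma}

\begin{proof}
Every set of finite perimeter is an $L^1$ limit of smooth sets whose perimeters converge to its perimeter, and $\TV_\lambda$ is continuous along such sequences \cite[Theorems 3.42 and 2.39]{AFP}. So we may assume that $u=\one_{G>0}$, where $G\in C^\infty(\T^d)$ and $\nabla G\ne0$ on $\{G=0\}$.

For all rational $\nu$ and $\kappa>0$, fix in advance a corrector that is optimal up to $\kappa$, in \eqref{eq:phi} if $\lambda>0$ and in \eqref{eq:A} if $\lambda=0$. Given $\kappa$, take a finite smooth partition of unity $\rho_k$ and rational $\nu_k$ with $|\nabla G-\nu_k|<\kappa$ on $\operatorname{supp}\rho_k$. Let $\chi^k$ be the corresponding correctors, and $g^k$ the functions from \eqref{eq:ut} evaluated at $\omega^N$. Define
\[
g_x(s):=NG(p(x)/N)+\sum_k\rho_k(x/N)\,\chi^k(\tau_x\omega^N,s).
\]
For large $N$, on every edge,
\begin{equation}\label{eq:glue}
g_x(s)-g_y(s')=\sum_k\rho_k(x/N)\big(g^k_x(s)-g^k_y(s')\big)+O\big(\kappa|p(x)-p(y)|\big)+O_\kappa(1/N).
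\end{equation}
The first error occurs only on edges of weight at most $M$. The second occurs only where some $\chi^k(\tau_y\omega^N,\cdot)\ne0$, hence on edges of bounded weight.

The cost of each $g^k$ at the origin is a function of the weights that is almost surely continuous under the law of $\omega$. It is bounded by a polynomial in the diameters of the sets $H(y)$, $|y|_\infty\le r$. Set it to zero when one of these diameters exceeds $(\log N)^2$, which almost surely changes nothing for large $N$. Then its expectation converges by $(H_2)$ and \eqref{eq:tail}, and Lemma~\ref{lem:lln} applies. The same holds for powers of $|p(0)-p(y)|$. Only countably many functions are involved.

\smallskip
\emph{The case $\lambda>0$.} Define $u^t$ from $g$ as in \eqref{eq:ut}, and let $|t|\le\eta N$ with $\eta$ small. Outside $\{|G|\le\eta+o(1)\}$ we have $u^t=u$, with no energy. The right side of \eqref{eq:lift} is convex in $g$, and $E_{\lambda_N}\le(1+o(1))E_\lambda$. So \eqref{eq:glue} and Lemma~\ref{lem:lln} give
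\begin{equation}\label{eq:avg}
\limsup_N\frac1{2\eta N}\int_{-\eta N}^{\eta N}F_N(u^t)\,dt\le\frac1{2\eta}\int_{|G|\le\eta}\big(\varphi_\lambda(\nabla G)+C\kappa\big).
\end{equation}
Choose $t=t_N$ with at most the average energy. As $\eta,\kappa\to0$, the right side tends to $\TV_\lambda(u)$ by the coarea formula. A diagonal argument finishes this case.

\smallskip
\emph{The case $\lambda=0$.} Choose $G$ with $\nabla G\cdot A\nabla G=\theta$ on $\{G=0\}$. Let $U$ be nondecreasing and Lipschitz, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Put $\ell:=\lambda_N^{-1/2}=o(N)$ and
\begin{equation}\label{eq:diffuse}
u^t_x:=U\big((g_x-t)/\ell\big)\qquad\text{for }x\in\CC_K .
\end{equation}
On each of the other components let $u^t$ be constant, equal to the value of $u$ at one of its vertices. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Lambda_U(a):=\int_\R\big(U(t+a)-U(t)\big)^2dt\le a^2\int U'^2 .
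\end{equation}
Therefore
\[
\ell\int_\R e_{\lambda_N}(u^t,x)\,dt\le\sum_y\omega^N_{xy}(g_x-g_y)_+^2\int U'^2+\one_{\CC_K}(x)\int W(U).
\]
As before we obtain \eqref{eq:avg}, with $\nabla G\cdot A\nabla G\int U'^2+\theta_K\int W(U)$ in place of $\varphi_\lambda(\nabla G)$. As $\eta,\kappa\to0$ and $K\to\infty$, this bound tends to
\[
\int_\R\big(U'^2+W(U)\big)\int_{\{G=0\}}\frac{\theta}{|\nabla G|}\,d\mathcal H^{d-1}=\frac{\TV_0(u)}{\sigma(W)}\int_\R\big(U'^2+W(U)\big).
\]
Let $U_*$ be a solution of $U'=\sqrt{W(U)}$ that runs from $0$ to $1$. Its energy is $\sigma(W)$. Replacing its tails by linear pieces of unit length gives admissible profiles with $U'\to U_*'$ in $L^2$ and $\int W(U)\to\int W(U_*)$. This completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:gamma} and~\ref{thm:stab}]
Combine Lemmas~\ref{lem:pos}, \ref{lem:lower} and~\ref{lem:upper}. The recovery sequences are bounded, so they converge in every $L^q$. Lowered weights were allowed in Lemma~\ref{lem:lower} and in the proof of Theorem~\ref{thm:comp}.
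\end{proof}

\section{The range of $\e$ for $h_{N,\e}$ and $k_{N,\e}$}\label{sec:range}

By Theorem~\ref{thm:gamma} with $\lambda_N\equiv\infty$, $\TV_\infty$ is the limit of the rescaled graph cut.

\begin{theorem}\label{thm:range}
Assume $(H_1)$--$(H_3)$.
\begin{enumerate}
\item[(1)] Let $\e_N\to0$. Then $k_{N,\e_N}\Gto\TV_0$ almost surely if and only if $N\e_N\to\infty$.
\item[(2)] If $\e_N=o(N^{d-1})$, then $h_{N,\e_N}\Gto\TV_\infty$ almost surely. If $W(s)=o(s)$ as $s\downarrow0$, this condition is also necessary.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{eq:dict} and Theorem~\ref{thm:gamma}. For necessity, pass to a subsequence along which the parameter $\lambda_N$ in \eqref{eq:dict} tends to some $\lambda\in[0,\infty]$, and let $u:=\one_{0<z_1<1/2}$. If $\lambda=\infty$ in (1), the limit energy of $u$ is zero by Lemma~\ref{lem:upper}. The same holds if $\lambda=0$ in (2), after increasing $\lambda_N$ if necessary. It remains to show, for $0<\lambda<\infty$, that
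\[
\lambda^{-1/2}\,\TV_\lambda(u)<\TV_0(u)\qquad\text{and}\qquad\TV_\lambda(u)<\TV_\infty(u).
\]

For the first inequality let $\mu=(a,0,\dots,0)$ with $a>0$ and $\mu\cdot A\mu=\theta$. Use the functions \eqref{eq:diffuse} with the fixed width $\ell=\lambda^{-1/2}$. Take $\nabla G=\pm\mu$ and correctors $\pm\chi$ near the two interfaces. If we do not apply \eqref{eq:jensen}, the same averaging and Lemma~\ref{lem:lower} give
\[
\ell\,\TV_\lambda(u)\le\frac2a\Big(\frac12\E\sum_y\omega_{0y}\,\ell^2\Lambda_U\Big(\frac{g_0-g_y}\ell\Big)+\theta\int W(U)\Big)
\]
for every $g$ in \eqref{eq:A} with $\nu=\mu$. The function $\sqrt{\Lambda_U}$ is Lipschitz, so we may let $g_0-g_y\to\gamma^\mu_{0y}$, and then $U\to U_*$. For $U_*$, \eqref{eq:jensen} is strict at every nonzero argument, and $\|\gamma^\mu\|^2=\theta>0$. So the limit of the right side is less than $2\theta\sigma(W)/a=\TV_0(u)$.

For the second inequality take a binary recovery sequence for $\TV_\infty(u)$. Since $u$ is not constant, Lemma~\ref{lem:comp} provides $c>0$ and a subsequence along which at least $cN^{d-1}$ edges are $c$-regular and cut. Among their endpoints with value $0$ choose $c'N^{d-1}$ pairwise nonadjacent ones, with $c'>0$ fixed, and raise these values to $s$. Each change adds at most $-2cs+Cs^2/c+\lambda W(s)$ to $E_\lambda$, which is negative for small $s$. The modified sequence still converges to $u$, and Lemma~\ref{lem:lower} applies.
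\end{proof}

\begin{remark}
Let $\omega$ be the nearest neighbor field with unit weights. Condition $(H_2)$ then holds for all nearest neighbor weights that tend to $1$ in probability. In this case $\theta=1$, $p(x)=x$, and the correctors are deterministic. We find $\varphi_0(\nu)=\sigma(W)|\nu|$, $\varphi_\infty(\nu)=\sum_i|\nu_i|$, and in between
\[
\varphi_\lambda(\nu)=\inf_U\int_\R\Big(\sum_{i=1}^d\big(U(t+\nu_i)-U(t)\big)^2+\lambda W(U(t))\Big)dt,
\]
where $U$ runs over the nondecreasing step functions from $0$ to $1$. For $d=2$, $W\in C^1$ and $\e=N^{-\alpha}$, the limit of $h_{N,\e}$ found in \cite{vGB} thus holds exactly for $\alpha>-1$. Among $\alpha>0$, the limit of $k_{N,\e}$ holds exactly for $\alpha<1$. These are the regimes of \cite{BY}, now in the presence of noise and deletions.
\end{remark}

\section{Discussion and open questions}\label{sec:disc}

The independence in $(H_1)$ cannot be replaced by ergodicity. Give all edges from $\{x_1=i\}$ to $\{x_1=i+1\}$ in the nearest neighbor grid a common weight $a_i$, where the $a_i$ are independent and uniform on $\{1,2\}$. Give the other edges weight $1$. Then $A_{11}=4/3$. If $1\ll N\e\ll\log N$, runs with $a_i=1$ that are much longer than $N\e$ occur in every macroscopic interval. An interface placed in such a run costs only $\sigma(W)$ per unit area, instead of $\sigma(W)\sqrt{4/3}$. This is the rare event mechanism of \cite{MW}. It also shows that Theorem~\ref{thm:gamma} fails for $d=1$.

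Some connectivity is needed as well. If $\theta=0$, every binary function is a limit of binary functions that are constant on components, and these have zero energy. The order $o(N^{d-1})$ in Theorem~\ref{thm:stab} is optimal, since deleting $O(N^{d-1})$ edges cuts the torus in half.

We have not found the weakest mixing condition under which Theorem~\ref{thm:range} holds. Nor have we treated edges of unbounded length, or exact mass constraints. Finally, $(H_2)$ excludes a positive density of weights that are positive but tend to zero. For $\lambda=0$ we expect the factor $\theta$ then to depend on how such weights compare with $\lambda_N$, and it would be interesting to identify the limit when the two are of the same order.

\begin{thebibliography}{99}\small

\bibitem{AB} G.~Alberti and G.~Bellettini, {\it A nonlocal anisotropic model for phase transitions I: the optimal profile problem,} Math. Ann., 310 (1998), 527--560.

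\bibitem{ACR} R.~Alicandro, M.~Cicalese, and M.~Ruf, {\it Domain formation in magnetic polymer composites: an approach via stochastic homogenization,} Arch. Ration. Mech. Anal., 218 (2015), 945--984.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, ``Functions of Bounded Variation and Free Discontinuity Problems'', Oxford University Press, 2000.

\bibitem{ABC} N.~Ansini, A.~Braides, and V.~Chiad\`o Piat, {\it Gradient theory of phase transitions in composite media,} Proc. Roy. Soc. Edinburgh Sect. A, 133 (2003), 265--296.

\bibitem{BP12} A.~Braides and A.~Piatnitski, {\it Variational problems with percolation: dilute spin systems at zero temperature,} J. Stat. Phys., 149 (2012), 846--864.

\bibitem{BP13} A.~Braides and A.~Piatnitski, {\it Homogenization of surface and length energies for spin systems,} J. Funct. Anal., 264 (2013), 1296--1328.

\bibitem{BY} A.~Braides and N.~K. Yip, {\it A quantitative description of mesh dependence for the discretization of singularly perturbed nonconvex problems,} SIAM J. Numer. Anal., 50 (2012), 1883--1898.

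\bibitem{CT} A.~Chambolle and G.~Thouroude, {\it Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem,} Netw. Heterog. Media, 4 (2009), 127--152.

\bibitem{Fan} K.~Fan, {\it Minimax theorems,} Proc. Nat. Acad. Sci. USA, 39 (1953), 42--47.

\bibitem{vGB} Y.~van Gennip and A.~L. Bertozzi, {\it $\Gamma$-convergence of graph Ginzburg-Landau functionals,} Adv. Differential Equations, 17 (2012), 1115--1180; arXiv:1204.5220.

\bibitem{Grimmett} G.~Grimmett, ``Percolation'', second ed., Springer, 1999.

\bibitem{Ish} H.~Ishikawa, {\it Exact optimization for Markov random fields with convex priors,} IEEE Trans. Pattern Anal. Mach. Intell., 25 (2003), 1333--1336.

\bibitem{Morfe} P.~S. Morfe, {\it Surface tension and $\Gamma$-convergence of Van der Waals-Cahn-Hilliard phase transitions in stationary ergodic media,} J. Stat. Phys., 181 (2020), 2225--2256.

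\bibitem{MW} P.~S. Morfe and C.~Wagner, {\it Diffuse interface energies with microscopic heterogeneities: homogenization and rare events,} arXiv preprint (2024).

\bibitem{PP} M.~D. Penrose and A.~Pisztora, {\it Large deviations for discrete and continuous percolation,} Adv. Appl. Probab., 28 (1996), 29--52.

\bibitem{RT} R.~Rossignol and M.~Th\'eret, {\it Existence and continuity of the flow constant in first passage percolation,} Electron. J. Probab., 23 (2018).

\bibitem{TT} M.~Thorpe and F.~Theil, {\it Asymptotic analysis of the Ginzburg-Landau functional on point clouds,} arXiv:1604.04930.

\bibitem{Timar} \'A.~Tim\'ar, {\it Boundary-connectivity via graph theory,} Proc. Amer. Math. Soc., 141 (2013), 475--480.

\bibitem{ZSDP} E.~J. Zhang, J.~Scott, Q.~Du, and M.~A. Porter, {\it Ginzburg-Landau functionals in the large-graph limit,} arXiv:2408.00422.

\bibitem{Zhang} Y.~Zhang, {\it Limit theorems for maximum flows on a lattice,} Probab. Theory Related Fields, 171 (2018), 149--202.

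\end{thebibliography}
\end{document}
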